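# Balancing Carpools with Scrip: Hoards, IOUs, and an Efficient Cube-Root Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We use scrip systems to give an efficient, asymptotically optimal algorithm for the online carpool problem. Pairs of agents arrive one at a time, one member of each pair must serve the other, and nobody should get far ahead or behind. For $T$ requests fixed in advance, the best possible imbalance is $\Theta((\log T)^{1/3})$. Lei recently proved the upper bound nonconstructively and asked about polynomial time. The best efficient bound was $O(\sqrt{\log T})$. We achieve $O((\log T)^{1/3})$ with high probability, using $O(\log T)$ expected operations per request. The algorithm simulates several scrip economies whose distribution of money is unaffected by the order of requests, and couples their payments to choose who serves. It extends to unknown horizons and to carpools of any size.

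## 1. Introduction

Groups that trade favors without money usually keep score in some other way. Babysitting co-ops issue coupons, file-sharing networks compare uploads with downloads, and commuters count turns at the wheel. Fagin and Williams [6] made the last example into an algorithmic problem. In its basic form, two agents share a ride each day, and a scheduler who does not know the future pairs must name the driver. An agent's *imbalance* is the number of times she has driven minus the number of times she has been driven.

The work of Ajtai et al. [2] shows that even a randomized scheduler, facing a sequence fixed in advance, can be forced into an imbalance of order $(\log T)^{1/3}$ within $T$ days. Kulkarni, Reis, and Rothvoss [9] conjectured that this order is achievable, and Lei [10] has proved their conjecture. Lei's scheduler keeps the entire probability distribution of the imbalance vector and obtains its next move from an existence theorem. Lei asks whether it can be implemented in polynomial time. To our knowledge, no efficient scheduler has improved on $O(\sqrt{\log T})$.

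We show that a different scheduler attains the optimal order with $O(\log T)$ expected operations per day (Theorem 5.1). Our analysis does not use Lei's, so it also gives a second proof of the conjecture.

We start from the analysis of scrip systems by Kash, Friedman, and Halpern [8]. When their agents follow threshold strategies, every payment is as likely as its reversal. This determines the stationary distribution, and the long-run distribution of money is the one of maximum entropy. What matters for us is that such a balance condition can be imposed one pair of agents at a time. A system that satisfies it, and starts in its stationary distribution, stays there under any fixed order of pairs.

This suggests handing out fictitious scrip at random and letting whoever gets paid drive. To see what goes wrong, suppose that holdings are roughly Gaussian, with a threshold at $k$. Two agents who are both at the threshold cannot trade. That happens with probability $e^{-\Theta(k^2)}$, so surviving $T$ days calls for $k$ of order $\sqrt{\log T}$.

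We let an agent at the threshold set her money aside as a *hoard*, and we let two hoarders settle with an IOU. Trouble now requires about $k$ of an agent's partners to hoard at once. If she has few partners, this has probability $e^{-\Theta(k^3)}$. To keep the number of partners small, we periodically close her account and open a new one.

Closed accounts leave balances behind, and these must not accumulate. A *bank* disperses them through very small transfers. We arrange for those transfers to affect the choice of driver without affecting the distribution of money in any of the simulated economies.

Section 2 states the problem and compares our work with earlier results. Section 3 constructs one economy and finds its distribution of money. Section 4 combines several economies to choose the driver. Section 5 analyzes the bank and proves the main theorem, and Section 6 extends it. Open questions appear in Section 7.

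## 2. Our Model

There are $n$ agents. In round $t\le T$, a pair $u_t<v_t$ is revealed and the algorithm irrevocably chooses $\varepsilon_t\in\{-1,1\}$, where $1$ means that $u_t$ drives. The imbalance vector is
$$x_0=0,\qquad x_t=x_{t-1}+\varepsilon_t(\mathbf 1_{u_t}-\mathbf 1_{v_t}).$$
The goal is to keep $\max_t\|x_t\|_\infty$ small. The pairs are arbitrary and may repeat, but they are fixed before the algorithm makes its random choices. This is also called online edge orientation against an oblivious adversary.

We charge unit cost for an arithmetic operation, a table look-up, or a draw of a uniform or geometric random variable. All probabilities that we use are rational numbers of polynomial length. For inverse-polynomial failure probability, the algorithm therefore also runs in expected polynomial time in the bit model.

The restriction to fixed sequences is essential. Against an adaptive adversary the optimal imbalance is $\Theta(\min\{T^{1/3},n\})$ [2, 5]. For fixed sequences, an algorithm of Kalai, reported by Naor [12], achieves $O(\log T)$, as does the self-balancing walk [4]. The bound $O(\sqrt{\log T})$ was proved in [9] and made efficient by Aden-Ali [1]. Bansal et al. [5] obtained a cube-root bound for $O(n)$ random edges of a regular graph. Lei [10] obtained it for all fixed sequences, by combining domination by a Gaussian in convex order with a backward witness argument.

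We borrow several tools. Liu, Sah, and Sawhney [11] used stationary walks for online discrepancy. Coupling three walks to produce a sign is Aden-Ali's idea [1], and Altschuler and Tikhomirov [3] applied it to Metropolis walks of bounded support. Running an averaging process backward is standard in load balancing [13, 14]. Sums of the largest coordinates are used in [5], and digit-by-digit rounding is used for carpools in [2].

## 3. Theoretical Results

In this section we build one simulated economy, which we call a *ledger*. Its main parameter is an integer $k$, eventually of order $(\log T)^{1/3}$. Put
$$\rho=2^{-\lfloor k^2/1000\rfloor},\qquad D=2^J=\rho^{-72},\qquad \lambda=\rho^4,\qquad \theta=\rho^{16},$$
$$Q=\lceil 6\log_2k\rceil,\qquad \omega=2^{-Q},\qquad \eta=\lambda\omega .$$
Throughout, $k$ exceeds a suitable absolute constant, and $c,C$ denote positive absolute constants whose values may change. In particular, $\rho\le(4/5)^{2k}$, $J+1\le k^2$, and $\rho^5\le\eta\le1/4$.

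**Accounts.** Every agent has one open account. A round is a *meeting* if the open accounts of its two agents have not shared a round before. These accounts are then *partners*. At the end of the round containing its $D$th meeting, an account $A$ is closed and its successor $A^+$ is opened.

The *position* $(u,i)$, for $i\ge1$, stands for the $i$th meeting of agent $u$, whether or not it ever occurs. The $b$th account of $u$ owns the positions with $(b-1)D<i\le bD$. Let $\nu(i)$ be the largest $j\le J$ such that $2^j$ divides $i$. For each $0\le j\le\nu(i)$, there is a *wire* from $(u,i)$ to $(u,i+2^j)$. Wires provide two kinds of short path.

- From any position of $A$, repeatedly adding $2^{\nu(i)}$ reaches the last position of $A$ along at most $J$ wires.
- From the last position of $A$, any position of $A^+$ is reached along at most $J$ wires. To do so, add the binary digits of the offset, largest first.

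There is a *meter* for each account, meeting, and wire. Meters will control the bank in Section 5.

Suppose that round $t$ involves account $A$ of $u_t$ and account $B$ of $v_t$. Let $e$ be their meeting, which may be round $t$ itself, and let $p,p'$ be its positions in $A,B$. Let $\Pi,\Pi'$ be the paths of the first kind from $p,p'$. The *route* of the round is the following vector indexed by meters:
$$r_t=\mathbf 1_e+(\mathbf 1_A+\mathbf 1_\Pi)-(\mathbf 1_B+\mathbf 1_{\Pi'}).\tag{1}$$
It satisfies $\|r_t\|_1\le2J+3$. Everything defined so far depends only on the requests and can be computed online.

**The distribution of money.** A ledger stores the following variables.

- Each account $A$ has *cash* $g_A\in\mathbb Z$ and a *hoard* $h_A\in\{-1,0,1\}$, worth $kh_A$. If $h_A\ne0$, we say that $A$ *hoards*, and it also has a *lock* $\ell_A\in\{0,\dots,D\}$.
- Each meeting $e$ that has occurred has an *IOU* $z_e\in\{0,1\}$.
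- Each meter has an integer reading. We write $f$ for the vector of readings.

Define
$$w(g)=\begin{cases}(4/5)^{g^2},&|g|\le k,\\ (4/5)^{k^2}\rho^{|g|-k},&|g|>k,\end{cases}\qquad q=2^k\rho^{-3}w(k).$$
The ratio $w(g+1)/w(g)$ is nonincreasing in $g$ and lies in $[\rho,1/\rho]$.

Let $\pi_t$ be the following distribution on states.

- Accounts are independent. An account with cash $g$ has weight $w(g)$ if it does not hoard. It has weight $qw(g)$ for each of the $2(D+1)$ choices of a nonzero hoard and a lock.
- Given the accounts, the IOUs of meetings up to round $t$ are independent. An IOU is uniform on $\{0,1\}$ if both its accounts hoard, and is $0$ otherwise.
- Meter readings are independent of each other and of everything else. The reading $i$ has probability proportional to $(1-\lambda)^{|i|}$.

The initial state is drawn from $\pi_0$. The algorithm draws each variable when it first needs it. For the analysis, we fix the input, keep only the finitely many variables it uses, and regard the initial state as drawn at time $0$.

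**Transactions.** Consider round $t$, with $A,B,e$ as above. If the round is a meeting, the ledger first performs an *update*. In each of the two accounts, lock values $0$ and $i$ are interchanged, where this is that account's $i$th meeting. Then $z_e$ is drawn uniformly if both accounts hoard, and is set to $0$ otherwise.

The ledger may then take a *step*. A step consists of a conversion at $A$, a conversion at $B$, and a trade.

*Conversion at $A$.* Let $j$ be the number of hoarding accounts that $A$ has met so far, and put $R=2^{k-j}\rho^{-3}$. Call $A$ *stuck* if it does not hoard and $g_A=hk$ for some $h\in\{-1,1\}$.

- If $A$ is stuck, it moves to $(g_A,h_A,\ell_A)=(0,h,0)$ with probability $\min\{1,R\}$.
- If $A$ is in state $(0,h,0)$ with $h\neq 0$ and all its IOUs are $0$, it makes the reverse move with probability $\min\{1,1/R\}$.

Nothing happens in other states.

*Trade.* For $\delta=\pm1$, propose adding $\delta$ to $g_A$ and $-\delta$ to $g_B$ with probability
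$$P_\delta=\frac13\min\left\{1,\frac{w(g_A+\delta)\,w(g_B-\delta)}{w(g_A)\,w(g_B)}\right\}.$$
If both accounts hoard, there is a third option, of probability $1/3-\max\{P_1,P_{-1}\}$. It proposes flipping $z_e$, and we then put $\delta=1-2z_e$. With the remaining probability, nothing is proposed.

A proposal is carried out, together with the change $f\leftarrow f+\delta r_t$, with probability
$$(1-\rho^3)\min\left\{1,(1-\lambda)^{\|f+\delta r_t\|_1-\|f\|_1}\right\}.\tag{2}$$

The ledger's *payment* $\delta_t$ is $\delta$ if a proposal is carried out, and $0$ otherwise. The round adds $\delta_t$ to the *balance* of $A$ and $-\delta_t$ to the balance of $B$. Balances start at $0$.

We will run many ledgers together. Call a ledger *faithful* if there is a constant $a\in[0,1]$ with the following property. In every round, given the past of the whole algorithm through that round's updates, the ledger's next state has the law obtained by stepping with probability $a$ and staying put otherwise.

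**Theorem 3.1.** *The state of a faithful ledger has law $\pi_t$ both just before its possible step in round $t$ and at the end of that round.*

*Proof.* Interchanging locks permutes states of equal probability, and the new IOU is drawn from its conditional law. So an update carries $\pi_{t-1}$ to $\pi_t$. In a round without a meeting, the two laws are equal. It remains to check detailed balance for conversions and trades.

A conversion pairs a stuck state with a hoarding state. In the hoarding state, each of $j$ IOUs is $0$ with probability $1/2$ rather than $1$. The ratio of the probabilities of the two states is therefore $q2^{-j}/w(k)=R$, as required.

For trades, first ignore the meters. Cash proposals satisfy detailed balance, because $w(g_A)w(g_B)P_\delta$ is one third of the smaller of the old and new weights. Flips satisfy it because both values of the IOU are equally likely and the proposal probability does not depend on that value.

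The reverse of a proposal has value $-\delta$, so it returns the meters from $f+\delta r_t$ to $f$. The probability of $f$, multiplied by (2), is symmetric in these two vectors. Hence the whole trade satisfies detailed balance. ∎

To name a driver in every round, we need payments to happen often enough. Call a ledger *lively* in a round if, from its state after any update, the payment of a step would satisfy
$$\Pr(\delta_t=1)\le\tfrac13-\lambda,\qquad \Pr(\delta_t=-1)\le\tfrac13-\lambda,\qquad \Pr(\delta_t\ne0)\ge\tfrac13+\lambda .$$

**Lemma 3.1.** *A ledger is lively if each of the round's two accounts has fewer than $k$ hoarding partners.*

*Proof.* Each value of $\delta$ is proposed with probability at most $1/3$. By (2), it is paid with probability at most $(1-\rho^3)/3\le1/3-\lambda$.

Both conversions have $j\le k$, so $R\ge\rho^{-3}$. Thus, with probability at least $1-2\rho^3$, neither account is stuck when the trade begins. We claim that a proposal is then made with probability at least $(1+\rho^2)/3$. Note that $P_{\pm1}\ge\rho^2/3$ always holds.

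- If $g_A\ne g_B$, moving cash from the richer account to the poorer one does not decrease the weight. So one of $P_{\pm1}$ equals $1/3$.
- If $g_A=g_B=g$ and $|g|\ne k$, then $w(g+1)w(g-1)/w(g)^2\ge16/25$. So $P_1+P_{-1}\ge32/75$.
- If $g_A=g_B=\pm k$, both accounts hoard, since neither is stuck. Including the flip, the total is $1/3+\min\{P_1,P_{-1}\}$.

This proves the claim. Expression (2) is at least $(1-\rho^3)(1-(2J+3)\lambda)\ge1-2\rho^3$. Therefore
$$\Pr(\delta_t\ne0)\ge(1-2\rho^3)^2(1+\rho^2)/3\ge1/3+\lambda.\qquad∎$$

Theorem 3.1 describes one time at once, whereas an account's IOUs are created at many different times. Locks bridge this gap by making a hoard that is present at a meeting visible at the start or the end of the run.

**Theorem 3.2.** *With probability at least $1-T^2e^{-ck^3}$, a faithful ledger is lively in every round and all its balances stay in $[-9k,9k]$.*

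*Proof.* Under $\pi_t$, accounts hoard independently, each with probability at most $2(D+1)q\le4Dq$. Over the whole input, an account has a fixed set of at most $D$ partners. Since $\log_2(4/5)<-0.32$,
$$4D^2q=2^{k+2}\rho^{-147}(4/5)^{k^2}\le2^{-k^2/8}.\tag{3}$$
So the probability that at least $k$ of these partners hoard at a given time is at most $2^{-k^3/8}$. Also,
$$\Pr(|g_A|>2k)\le2\sum_{i>k}\rho^i\le\rho^k.$$

At most $2T$ accounts are used. By a union bound, with the stated probability, every account has $|g_A|\le2k$ and fewer than $k$ hoarding partners at each of the times $0,\dots,T$. Assume this event. Updates do not change hoards, so Lemma 3.1 gives liveliness.

Suppose that an account hoards when its $i$th meeting begins, and let $\ell$ be its lock. A nonzero lock $\ell$ can appear or disappear only at the account's $\ell$th meeting, and it prevents conversion.

- If $\ell\ge i$, the account has hoarded since time $0$.
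- If $0<\ell<i$, it will hoard until time $T$.
- If $\ell=0$, its lock becomes $i$, and again it will hoard until time $T$.

Hence at most $2k$ of any account's IOUs are created with value $1$. At any one time, at most $k$ of them have value $1$.

Conversions preserve $g_A+kh_A$. The balance of $A$ is therefore the change in $g_A+kh_A$ since time $0$, plus a signed sum of the changes in its IOUs since their creation. Its absolute value is at most $6k+2k+k$. ∎

The meters keep certain weighted sums of payments very small.

**Lemma 3.2.** *Let $\psi$ be a fixed vector indexed by meters, with $\|\psi\|_2\le\rho^5$. For a faithful ledger and a fixed $t$,*
$$\Pr\Big(\Big|\sum_{s\le t}\delta_s\langle r_s,\psi\rangle\Big|>4k^3\rho\Big)\le4e^{1-k^3}.$$

*Proof.* The sum equals $\langle f_t-f_0,\psi\rangle$, where $f_t$ is the vector of readings after round $t$. For one stationary reading $F$ and $|y|\le\lambda/2$, summing geometric series gives
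$$\mathbb E e^{yF}=\frac{\lambda^2}{\lambda^2-2(1-\lambda)(\cosh y-1)}\le\frac1{1-2y^2/\lambda^2}\le e^{4y^2/\lambda^2}.$$
The vector $\psi/(2\rho)$ has norm at most $\lambda/2$. By Theorem 3.1, it follows that $\mathbb E\exp(\pm\langle f_t,\psi\rangle/(2\rho))\le e$. Markov's inequality gives
$$\Pr(|\langle f_t,\psi\rangle|>2k^3\rho)\le2e^{1-k^3}.$$
The same bound holds for $f_0$. ∎

## 4. Choosing the Driver

A ledger sometimes makes no payment, but somebody must drive. Three ledgers can be coordinated to fix this. Call a law on $\{-1,0,1\}$ *admissible* if $1$ and $-1$ each have probability at most $1/3$, and together have probability at least $1/3$. The next lemma is due to Aden-Ali [1]. We include a proof.

**Lemma 4.1.** *Any three admissible laws have a coupling whose sum is always $\pm1$. It can be sampled in $O(1)$ operations.*

*Proof.* Let $a_i^\pm$ be the probabilities of $\pm1$ under the $i$th law. Put $a_i=a_i^++a_i^-$ and $m=(a_1+a_2+a_3-1)/2$. Since every $a_i$ lies in $[1/3,2/3]$, we have $0\le m\le a_i$.

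Moreover, $\sum_i a_i^+-m=(1+\sum_i a_i^+-\sum_i a_i^-)/2\ge0$. So $\sum_i\min\{a_i^+,m\}\ge m$, and the same holds for $a_i^-$. We can therefore choose
$$b_i\in\big[\,m-\min\{a_i^-,m\},\ \min\{a_i^+,m\}\,\big]\quad\text{with}\quad m\le b_1+b_2+b_3\le2m.$$

If $m>0$, then $b/m$ lies in $\{y\in[0,1]^3:1\le y_1+y_2+y_3\le2\}$. The vertices of this polytope are the six nonconstant $0/1$ vectors. So, with probability $m$, we can output a nonconstant sign vector whose $i$th entry is $1$ with conditional probability $b_i/m$.

The remaining masses are $a_i^+-b_i$ and $a_i^--(m-b_i)$. They are nonnegative and sum to $1-m$. Assign them to the outcomes in which only entry $i$ is nonzero, with the corresponding sign. ∎

We apply the lemma to three random experiments by first coupling their values. We then draw each full outcome from its conditional law given its value. Thus a *team* of three lively ledgers can step with total payment $\pm1$.

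The bank will also want to influence the driver. In round $t$ it supplies a number $d_t\in[-1,1]$, determined by earlier rounds, and asks for a transfer of mean $\eta d_t$. Since $d_t$ depends on the ledgers' histories, we must keep it from affecting the law of any one ledger.

We use one team at level $0$ and two teams at each level $1,\dots,Q$. A ledger at level $j$ has *denomination* $2^{-j}$. The denominations of all $6Q+3$ ledgers sum to at most $9$. Initial states and updates use independent randomness. If every ledger is lively, the round proceeds as follows.

1. Set $\kappa_Q=\operatorname{sign}(d_t)$ with probability $|d_t|$, and $\kappa_Q=0$ otherwise.

2. For $j=Q,\dots,1$, toss a fair coin. If $\kappa_j\ne0$, the coin selects one of the two teams at level $j$. If $\kappa_j=0$, it selects both or neither. Each selected team *tentatively* steps, using Lemma 4.1. Let $m_j$ be the sum of their payments, and put $\kappa_{j-1}=(\kappa_j+m_j)/2$. This again lies in $\{-1,0,1\}$.

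3. Define the following experiment. With probability $\lambda$, it *commits* the tentative steps and has value $\kappa_0$. Otherwise it discards them, steps the first ledger of level $0$, and has that ledger's payment as its value. Use Lemma 4.1 to couple this experiment with steps of the other two ledgers of level $0$. Let $\varepsilon_t$ be the sum of the three values.

The *transfer* $\tau_t$ is $\omega\kappa_Q$ if the experiment commits, and $0$ otherwise.

If some ledger is not lively, the round is a *fallback*. We then put $\varepsilon_t=1$ and $\tau_t=0$, and the ledgers step independently. The stepping probability is $\lambda/2$ at positive levels, $1-\lambda$ for the first ledger of level $0$, and $1$ for the other two.

**Theorem 4.1.** *Every ledger is faithful. In a round that is not a fallback, $\varepsilon_t\in\{-1,1\}$ and*
$$\varepsilon_t=\tau_t+\sum_{\text{ledgers}}(\text{denomination})\cdot(\text{payment}).\tag{4}$$
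*In such a round, given the past, $\tau_t$ has mean $\eta d_t$ and second moment at most $\eta\omega$.*

*Proof.* Condition on the past and on all tentative choices. The experiment takes each nonzero value with probability at most $\lambda+(1/3-\lambda)$. It is nonzero with probability at least $(1-\lambda)(1/3+\lambda)\ge1/3$. So its law is admissible, and $\varepsilon_t=\pm1$.

The coupling preserves the law of the experiment. Commitment therefore has probability $\lambda$, whatever the tentative choices were. A team at level $j\ge1$ is selected with probability $1/2$, whatever $\kappa_j$ is. So each of its ledgers takes a correctly distributed step with probability $\lambda/2$. The ledgers of level $0$ do so with probabilities $1-\lambda$, $1$, and $1$. These are also the probabilities in a fallback, which proves faithfulness.

The recursion gives $\kappa_0=\omega\kappa_Q+\sum_{j\ge1}2^{-j}m_j$, which yields (4). Finally, $\tau_t$ has conditional mean $\lambda\omega d_t$ and conditional second moment at most $\lambda\omega^2$. ∎

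## 5. Clearing Closed Accounts

Let $b_t(A)$ be the *total balance* of account $A$ after round $t$. This is the sum of its balances in all ledgers, weighted by denomination. When Theorem 3.2 holds for every ledger, $|b_t(A)|\le81k$. An agent may have very many closed accounts, however, so we need to disperse their balances.

The bank keeps *registers* $y_{u,0},\dots,y_{u,J}$ for each agent $u$, all initially $0$. In a round without a meeting it sets $d_t=0$ and does nothing. At a meeting of $u=u_t$ and $v=v_t$, it sets $d_t$ to $y_{v,0}-y_{u,0}$, truncated to $[-1,1]$. Once the driver is chosen, it does three things.

1. It adds $\tau_t$ to $y_{u,0}$ and subtracts $\tau_t$ from $y_{v,0}$.
2. If the open account of $u$ is a successor $A^+$, it adds the *installment* $b_t(A)/D$ to $y_{u,0}$. It does the same for $v$.
3. If this is position $(u,i)$, it replaces $y_{u,0},\dots,y_{u,\nu(i)}$ by their average. It does the same for $v$.

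The balance of $A$ has been paid in full when $A^+$ closes. So, if there has been no fallback, (4) gives
$$x_t(u)=b_t(\text{open account of }u)+(\text{unpaid part of its predecessor's balance})+\sum_{j=0}^J y_{u,j}.\tag{5}$$

It remains to bound the registers. Put $\xi_t=\tau_t-\mathbb E[\tau_t\mid\text{past}]$. Without truncation or fallback, the first operation above consists of the linear *exchange*
$$(y_{u,0},y_{v,0})\mapsto\big((1-\eta)y_{u,0}+\eta y_{v,0},\ \eta y_{u,0}+(1-\eta)y_{v,0}\big),$$
followed by adding $(\xi_t,-\xi_t)$. Exchanges and averagings are symmetric, doubly stochastic maps.

Fix a round $t$ and a register $y^*$. Place weight $1$ on that register and $0$ on all others. Go through the meetings in rounds up to $t$, from last to first. At each one, apply to the weights its two averagings and then its exchange. The weights remain nonnegative and sum to $1$.

Call the positions of these meetings *reached*. For a reached position $p=(u,i)$, let $a(p)$ be the weight on $y_{u,0}$ just after the averaging at $p$. Put $a(p)=0$ at all other positions. These numbers are not random.

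Let $p_s,p_s'$ be the positions of $u_s,v_s$ at a meeting in round $s$. If no truncation or fallback occurs through round $t$, transposing the linear recursion shows that the value of $y^*$ after that round is
$$y^*=\sum_{\text{meetings }s\le t}\xi_s\big(a(p_s)-a(p_s')\big)+\sum_A b_t(A)\cdot\frac1D\sum_{p\in A^+}a(p).\tag{6}$$
An account contributes to the second sum only if its successor has a reached position, in which case its balance is already final.

We treat large and small weights separately. Large weights are rare, because a small group of agents cannot keep holding meetings without involving outsiders, and outsiders carry weight away.

**Lemma 5.1.** *At most $\rho^{-70}$ positions have $a(p)>\theta$.*

*Proof.* Let $M=4/\theta$. Sort the weights as $W_1\ge W_2\ge\cdots$, padding with zeros, and put
$$\Gamma=\sum_{i=1}^M(M+1-i)W_i.$$
Equivalently, $\Gamma$ is the largest value of this sum over all orderings of the registers. It is convex and symmetric, so no operation increases it. It starts at $M$ and stays nonnegative.

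Consider an operation whose input weights have minimum $L$ and maximum $H$, with $H>\theta/2$ and $H>L$. We claim that it decreases $\Gamma$ by at least $\eta(H-L)$.

After an exchange, the larger weight is still strictly larger than the other and exceeds $1/M$. In the new ordering, its coefficient therefore exceeds the other's by at least $1$. Evaluating the old weights in the new ordering proves the claim for exchanges. An averaging has the same outcome if we first apply an exchange to its largest and smallest inputs, so the claim holds for averagings too.

Say that an operation *straddles* $\sigma$ if $L\le\sigma<H$. By the claim, the number of operations that straddle $\sigma$ has integral at most $M/\eta$ over $\sigma\in(\theta/2,\theta)$. Fix a $\sigma$ in this interval that is straddled at most $N=8/(\eta\theta^2)$ times.

Remove the meetings that contain a straddling operation. The others form at most $N+1$ runs of consecutive meetings. Within a run, the set of registers of weight greater than $\sigma$ does not change. Let $U$ be the set of agents whose register $0$ belongs to it. Then $|U|\le m$, where $m=2/\theta$.

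Since no exchange in the run straddles $\sigma$, members of $U$ meet only each other during the run. Every position in the run with $a(p)>\theta$ belongs to one of these meetings. Let $E$ be the number of these meetings, and let $E_u$ be the number that involve $u$.

Between her first and last meetings of the run, $u$ changes account at most $1+E_u/D$ times. Two successive meetings of the same two agents must be separated by an account change. Hence
$$E\le\sum_{\{u,v\}\subseteq U}\Big(3+\frac{E_u+E_v}{D}\Big)\le\frac{3m^2}2+\frac{2mE}{D}.$$
As $D\ge4m$, we get $E\le3m^2$. The number of positions in question is therefore at most
$$2N+6(N+1)m^2\le14Nm^2=\frac{448}{\eta\theta^4}\le448\rho^{-69}\le\rho^{-70}.\qquad∎$$

For the small weights, put
$$\beta(p)=\min\{a(p),\theta\},\qquad \alpha_A=\frac1D\sum_{p\in A^+}\beta(p).$$
The function $\beta$ varies little across meetings and along wires. This lets the meters control its contribution to (6).

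**Lemma 5.2.** *There is a nonrandom vector $\psi$ with $\|\psi\|_2\le\rho^5$ such that $\langle r_s,\psi\rangle=\alpha_{A_s}-\alpha_{B_s}$ for all $s\le t$. Here $A_s,B_s$ are the accounts of $u_s,v_s$ in round $s$.*

*Proof.* Define the entries of $\psi$ as follows.

- For a meeting in round $s\le t$, the entry is $\beta(p_s)-\beta(p_s')$. For later meetings it is $0$.
- For a wire from $p$ to $p^+$, the entry is $\beta(p^+)-\beta(p)$.
- For an account $A$ with last position $p$, the entry is $\alpha_A-\beta(p)$.

The identity follows from (1) by telescoping.

To bound the norm, let $\phi(z)=\min\{z,\theta\}$ and $\Phi(z)=\int_0^z\phi$. Since $0\le\phi'\le1$ almost everywhere,
$$\Phi(z)-\Phi(\bar z)-\phi(\bar z)(z-\bar z)=\int_{\bar z}^z\big(\phi(y)-\phi(\bar z)\big)\,dy\ge\tfrac12\big(\phi(z)-\phi(\bar z)\big)^2.$$
Consider the sum of $\Phi$ over all register weights. It is nonnegative and initially at most $\theta$.

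Let $W_{p,j}$ be the weight on register $j$ as it enters the averaging at $p$. By the displayed inequality, that averaging decreases the sum by at least $\frac12\sum_j(\phi(W_{p,j})-\beta(p))^2$.

An exchange is a convex combination of the identity and the averaging of two registers, with coefficient $2\eta$ on the latter. By convexity, it decreases the sum by at least $\frac\eta2(\beta(p_s)-\beta(p_s'))^2$. Consequently,
$$\sum_{\text{meetings}}\psi^2\le\frac{2\theta}\eta,\qquad\sum_{p\text{ reached}}\ \sum_j\big(\phi(W_{p,j})-\beta(p)\big)^2\le2\theta.\tag{7}$$

A wire that starts at an unreached position has entry $0$. Consider a wire from a reached position $p=(u,i)$ to $p^+=(u,i+2^j)$. In forward time, the next use of register $y_{u,j}$ after $p$ is at $p^+$. There are three cases.

- If $p^+$ is reached and $j\ge1$, then $W_{p,j}=a(p^+)$.
- If $p^+$ is reached and $j=0$, then $W_{p,0}$ lies between the two values of $a$ at the meeting of $p^+$. So $|\phi(W_{p,0})-\beta(p^+)|$ is at most the absolute value of that meeting's entry. Each meeting is used in this way at most twice.
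- If $p^+$ is not reached, then $W_{p,j}$ is an initial weight. So $\phi(W_{p,j})=\beta(p^+)=0$, except on at most one wire, where they differ by $\theta$.

Together with (7), these cases give
$$\sum_{\text{wires}}\psi^2\le4\theta+2\Big(\frac{4\theta}\eta+\theta^2\Big)\le\frac{14\theta}\eta.$$

Finally, the entry of an account $A$ is an average of sums along paths of at most $J$ wires. All these wires end at positions of $A^+$. By Cauchy–Schwarz, the squares of the account entries sum to at most $J$ times the sum for wires. Thus
$$\|\psi\|_2^2\le(16+14J)\,\theta/\eta\le(16+14J)\rho^{11}\le\rho^{10}.\qquad∎$$

We can now prove the main result. We use Freedman's inequality [7] in the following form. Suppose that martingale differences have absolute value at most $K$, and that their conditional variances sum to at most $V$. Then their sum has absolute value at least $z$ with probability at most $2\exp(-z^2/(2V+2Kz))$.

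**Theorem 5.1.** *For all $T\ge2$ and $0<\gamma\le1/2$, there is a randomized online algorithm such that, for every $n$ and every fixed sequence of at most $T$ requests,*
$$\Pr\Big(\max_t\|x_t\|_\infty>C\big(\log(T/\gamma)\big)^{1/3}\Big)\le\gamma.$$
*It uses $O(\log(T/\gamma))$ expected operations in each round.*

*Proof.* By padding the input, we may assume that it has exactly $T$ requests. Run the algorithm above with parameter $k$. There are at most $2T^2(J+1)$ choices of a round $t$ and a register $y^*$ of an agent who appears in the input. Consider three events.

(i) The conclusion of Theorem 3.2 holds for every ledger. In particular, there is no fallback, and $|b_t(A)|\le81k$ always.

(ii) For every ledger and every $(t,y^*)$, the vector $\psi$ of Lemma 5.2 satisfies $|\sum_{s\le t}\delta_s\langle r_s,\psi\rangle|\le4k^3\rho$.

(iii) For every $(t,y^*)$, the first sum in (6) has absolute value at most $1/(2k)$.

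All ledgers are faithful, so Theorem 3.2 and Lemma 3.2 bound the failure probabilities of (i) and (ii).

For (iii), consider the sum of the squared register weights. It starts at $1$, and averaging does not increase it. The exchange of round $s$ decreases it by $2\eta(1-\eta)(a(p_s)-a(p_s'))^2$. Hence
$$\sum_s\big(a(p_s)-a(p_s')\big)^2\le1/\eta.$$
Now $|\xi_s|\le2\omega$, and the conditional variance of $\xi_s$ is at most $\eta\omega$, including in a fallback. Freedman's inequality applies with $K=2\omega$ and $V=\omega\le k^{-6}$. It bounds the failure probability for each $(t,y^*)$ by $2e^{-k^4/16}$.

By a union bound, all three events hold with probability at least $1-T^2e^{-ck^3}$. Assume that they do.

We show by induction on $t$ that every register has absolute value at most $1/k$. If this holds before round $t$, there is no truncation through round $t$, so (6) is valid. In its second sum, write $a=\beta+(a-\beta)$.

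By Lemma 5.1 and $a\le1$, the part $a-\beta$ contributes at most $81k\rho^{-70}/D=81k\rho^2$ in absolute value. The part $\beta$ contributes
$$\sum_A\alpha_Ab_t(A)=\sum_{\text{ledgers}}(\text{denomination})\sum_{s\le t}\delta_s(\alpha_{A_s}-\alpha_{B_s}).$$
By Lemma 5.2 and (ii), this has absolute value at most $36k^3\rho$. Therefore
$$|y^*|\le\frac1{2k}+81k\rho^2+36k^3\rho\le\frac1k,$$
which completes the induction.

Equation (5) now gives
$$|x_t(u)|\le81k+81k+(J+1)/k\le163k$$
for all $u$ and $t$. Taking $k$ to be a sufficiently large multiple of $(\log(T/\gamma))^{1/3}$, rounded up, proves the probability bound.

It remains to count operations. There are $O(\log k)$ ledgers. A step has $O(1)$ possible outcomes and involves $O(J)$ meters. Apart from conversions, computing its law and initializing any new variables takes $O(k^2)$ operations. The bank uses $O(J)$ more.

A conversion may require scanning up to $D$ partners, but only if the account is stuck or hoards. By Theorem 3.1, that has probability at most $2w(k)+4Dq$. By (3), the expected cost of the scan is $O(1)$. The expected total is $O(k^2\log k)=O(\log(T/\gamma))$. ∎

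## 6. Unknown Horizons and Larger Carpools

So far the scheduler has been told $T$. Since the bound grows so slowly, occasional restarts remove this assumption.

**Corollary 6.1.** *For every $0<\gamma\le1/2$, there is an online algorithm with the following property. On any fixed infinite sequence, with probability at least $1-\gamma$, it satisfies $\|x_t\|_\infty\le C(\log(t/\gamma))^{1/3}$ for all $t\ge1$. Round $t$ takes $O(\log(t/\gamma))$ expected operations.*

*Proof.* Let $L_i=8^i\lceil\log_2(2/\gamma)\rceil$. In phase $i\ge0$, run a fresh copy of the algorithm for $2^{L_i}$ rounds, with failure probability $2^{-L_i}$. These probabilities sum to at most $\gamma$.

The imbalance bounds double from phase to phase, so their sum through phase $i$ is $O(L_i^{1/3})$. If round $t$ lies in phase $i\ge1$, then $t>2^{L_{i-1}}$, and so $L_i\le8\log_2t$. Also $L_0=O(\log(1/\gamma))$. Both claims follow. ∎

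Fagin and Williams allowed any number of people to share a car, each owing an equal part of the drive. More generally, suppose that day $t$ comes with a probability vector $\mu_t$ of shares, and that the driver $i_t$ must lie in its support. The reduction of Ajtai et al. [2] carries our result over to this setting.

**Corollary 6.2.** *Let $T\ge2$ and $0<\gamma\le1/2$. For any fixed sequence $\mu_1,\dots,\mu_T$, drivers can be chosen online so that, with probability at least $1-\gamma$,*
$$\max_t\Big\|\sum_{s\le t}(\mathbf 1_{i_s}-\mu_s)\Big\|_\infty\le C\big(\log(T/\gamma)\big)^{1/3}.$$
*Each day takes $O(\log^2(T/\gamma))$ expected operations per member of that day's carpool.*

*Proof.* Let $L=\lceil\log_2T\rceil$. Round each share up or down to a multiple of $2^{-L}$, keeping the sum equal to $1$. This costs each agent at most $1$ over all days, and it leaves at most $2T$ nonzero shares on each day.

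For each $j=L,\dots,1$, keep an independent copy of our algorithm, with horizon $T^2$ and failure probability $\gamma/L$. Process each day's shares through these stages in that order.

At stage $j$, all shares are multiples of $2^{-j}$ and sum to $1$. So an even number of them are odd multiples. Pair up those agents in a fixed order and submit the pairs to copy $j$. In each pair, add $2^{-j}$ to the share of the chosen driver and subtract it from the other share.

Shares stay in $[0,1]$, zero shares stay zero, and all shares become multiples of $2^{1-j}$. After stage $1$, exactly one share equals $1$, and that agent drives.

The input of copy $j$ is fixed once we condition on the randomness of the copies with larger index. So Theorem 5.1 applies to every copy. With probability at least $1-\gamma$, the total error is at most
$$1+\sum_{j=1}^L2^{-j}\,C\big(\log(T^2L/\gamma)\big)^{1/3},$$
which has the claimed order. Each member takes part in at most $L$ requests per day, which gives the running time. ∎

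## 7. Conclusions and Future Work

The optimal order of imbalance in online carpooling can be attained with logarithmic expected work per request. The method rests on the reversibility behind the maximum-entropy description of scrip systems. Hoards and IOUs reduce the chance of a breakdown from $e^{-\Theta(k^2)}$ to $e^{-\Omega(k^3)}$, and a bank clears old accounts without changing the law of any ledger.

Several questions remain.

- Our constants are very large, and much worse than those in [10]. Is there a practical rule with the same asymptotic guarantee?
- Ajtai et al. also measure expected imbalance at a single time, as a function of $n$ alone. Taking $\gamma=1/T$ in Theorem 5.1 gives $O((\log n)^{1/3})$ for sequences of polynomial length. Extending our algorithm to arbitrary lengths in this sense would require it to recover from fallbacks and truncations, which we have not shown.
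- The bank is needed because an agent may have very many partners. Can it be replaced by a rule that uses only a constant number of counters per agent?
- Our agents obey the scheduler, while those of [8] act in their own interest. Can imbalance of the optimal order be sustained in equilibrium?
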